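\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Ec}{E_{\text{core}}}

\begin{document}

\title{N\'eel temperature of an antiferromagnet with vortex-dressed holes:
Exact critical doping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The loss of antiferromagnetic order upon doping is studied rigorously in a
lattice model where holes on oxygen sites carry vortices and coexist with
thermally created neutral vortices. We prove that there is a sharp
zero-temperature critical doping $x_c$, independent of the exchange and of
the core energy. It equals twice the mean absolute height step at the
roughening point of the surface dual to the XY model. We also bound the
N\'eel temperature from below throughout the ordered range. The transition
is not vortex unbinding. The vortices stay bound at every doping, and the
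order is destroyed by the proliferation of antiphase stripes.
\end{abstract}

\maketitle

A few percent of holes are enough to remove the N\'eel order of the
insulating cuprates, and a theory of these materials should say what sets
the critical doping $x_c$. Timm and Bennemann \cite{TB} proposed that each
hole carries a vortex of the staggered magnetization, and that these charged
vortices unbind together with the thermally created neutral ones. From the
Berezinskii-Kosterlitz-Thouless (BKT) recursion relations they obtained a
zero-temperature critical pair density $0.04273\,r_0^{-2}$, which involves a
core size $r_0$ but no energy scale. These relations are an expansion in the
pair fugacity, however, and on the critical trajectory the initial fugacity
grows like $\ln(1/T)$. They therefore leave open whether such a vortex gas
has a critical doping at all. In this letter we settle the question for a
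lattice version of their model. We prove that $x_c$ exists and is free of
energy scales, identify it exactly, and show that its mechanism differs from
the proposed one.

We keep the geometry of Ref.~\cite{TB}, with charged vortices on oxygen sites
and neutral vortices on plaquettes. Let $\theta_i$ be the angle of the
staggered magnetization on site $i$ of the square copper lattice. The oxygen
on bond $e$ holds $|m_e|$ holes, whose vorticity is the sign of the integer
$m_e$. Each hole reverses the exchange on its bond, so the twist of $e=(i,j)$
is a real number $v_e\equiv\theta_j-\theta_i+\pi m_e$ (mod $2\pi$). The vortex
of a hole is shared equally by the two adjacent plaquettes. The remaining
winding around a plaquette $p$ is an integer $k_p$, the neutral vorticity:
\be
Q_p\equiv\frac{\text{curl}_p\,v}{2\pi}=\frac12\sum_{e\in p}m_e+k_p .
\label{Q}
\ee
A configuration has the weight
\be
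\prod_e e^{-\rho v_e^2/2T}\,I_{m_e}(K)\;\prod_p I_{k_p}(2y),
\qquad y=e^{-\Ec/T},
\label{W}
\ee
with stiffness $\rho>0$ and core energy $\Ec>0$. The Bessel function $I_m(K)$
is the weight of net charge $m$ in an ideal gas of fugacity $K/2$.
Integrating out the spin waves gives the two-species logarithmic gas with
coupling $2\pi\rho$. The doping $x=2\langle|m_e|\rangle$ is set by tuning
$K$. We work in a square $\Lambda$ of plaquettes, put $v=m=0$ on all bonds
not shared by two of them, and let $\Lambda$ grow.

The states of zero energy have $v=k=0$, so the $m_e$ around each plaquette
sum to zero. Orient the bonds counterclockwise around the black squares of a
checkerboard. Then $m$ is curl free, and
\be
m_e=h_j-h_i,\qquad \theta_i=\pi h_i ,
\ee
with integer heights $h$. The level lines of $h$ are closed stripes of
alternating vortices and antivortices, across which the N\'eel vector
reverses. Their weight $\prod_e I_{h_j-h_i}(K)$ is dual to the XY model
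$\prod e^{K\cos(\phi_p-\phi_{p'})}$ on the plaquettes. The surface $h$
roughens at the BKT coupling $K_c$ of that model \cite{Lammers}. This suggests
the value of $x_c$. The difficulty is that for any $T>0$ the stripes can break,
and their ends interact logarithmically.

Microscopic calculations support this picture. Hartree-Fock solutions of the
Hubbard model show holes dressed with vortices \cite{HF}, and Seibold, Capati,
and co-workers found that such holes form vortex-antivortex chains
\cite{chains}. That these chains are antiphase walls was already noted in
Ref.~\cite{TB}. Other estimates of $x_c$ rest on approximate renormalization
groups for hole dipoles \cite{dipoles}. A spin nematic left behind by
fluctuating antiphase walls is discussed in Refs.~\cite{ZN}. It also occurs in
generalized XY models \cite{gXY}, where its existence has been proved
\cite{Plaga}. In those models the walls are of Ising type, whereas here they
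carry a sign. To our knowledge the critical doping of a vortex gas has not
been determined rigorously before.

Let $G(r)=\langle\cos(\theta_i-\theta_j)\rangle$ for $i=(0,0)$ and $j=(r,0)$.
Let $\xi(K)$ be the axial correlation length of the XY model, and put
$x_0(K)=2\langle|m_e|\rangle$ in the ensemble of heights. By the Villain model
at temperature $t$ we mean the spin model with bond weight
$V_t(\alpha)=\sum_n e^{-tn^2/2+in\alpha}$. We prove four statements.

(A) For every $\eta>0$ there is a number $c_\eta>0$ such that
$G(r)\ge\text{const}\times r^{-\eta}$ whenever $K<K_c$ and
\be
T\le c_\eta\,\frac{\min(\rho,\Ec)}{\ln[2+\xi(K)]} .
\label{TN}
\ee

(B) If $K\ge K_c$ and $T>0$, then $G(r)\le\exp(-r^{1/3})$ for all large $r$.

(C) For every $K$, the correlation $\langle\cos2(\theta_i-\theta_j)\rangle$ is
at least that of the Villain model at $t=4T/\rho$.

(D) The zero-temperature critical doping is
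\be
x_c=x_0(K_c)=2\,\langle|h_j-h_i|\rangle_{K_c},
\label{xc}
\ee
where $i,j$ are neighbors. More precisely, fix $x\ne x_c$ and let $T$ be low
enough. If $x<x_c$, every state with doping at most $x$ obeys the bound in
(A). If $x>x_c$, every state with doping at least $x$ obeys the bound in (B).

We use the following known results, where $\Gamma$ is the two-point function
of the XY model and $c,C$ denote positive constants.

(i) $\Gamma$ decreases along the axes, and
$\Gamma(\mathbf r)\ge\Gamma(|\mathbf r|_1,0)$. For $K<K_c$,
$\Gamma(\mathbf r)\le e^{-|\mathbf r|_\infty/\xi}$ \cite{MMS}.

(ii) If $\phi=0$ on the boundary of a box, then
$\langle\cos\phi_p\rangle\le\sum_b\Gamma(b-p)$, summed over the boundary
\cite{LR}.

(iii) The XY model has a unique translation-invariant Gibbs state \cite{BFL}.

(iv) At $K_c$, $\Gamma(r,0)=r^{-1/4+o(1)}$ \cite{eta}.

(v) For small $t$ the Villain correlation in the plane is at least
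$c\,r^{-Ct}$ \cite{FS}.

(vi) For a lattice $\mathcal L$ and a vector $w$, the ratio of the sums of
$e^{-t|J|^2/2}$ over $J\in\mathcal L+w$ and over $J\in\mathcal L$ does not
increase when $\mathcal L$ is replaced by a sublattice \cite{RS}.

We also need Ginibre's inequality \cite{Gin} in a form that covers
Eq.~(\ref{W}). Consider a closed subgroup $\mathcal X$ of $\mathbb R^N$,
weighted by a product of factors $e^{-\lambda\ell^2}$ and $I_\ell(K)$. Here the
$\ell$ are linear forms, integer valued in the second case. Then lowering any
$\lambda$ or raising any $K$, which we call \emph{loosening}, lowers
$\langle\cos\ell\rangle$ for every linear form $\ell$. To see this, draw
$\chi$ from the looser weight and $\chi'$ from the tighter one, and put
$a=\chi+\chi'$, $b=\chi-\chi'$. These range independently over a common class
of $\mathcal X/2\mathcal X$, and
\[
\cos\ell(\chi')-\cos\ell(\chi)=2\sin[\ell(a)/2]\sin[\ell(b)/2].
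\]
It thus suffices that each pair of factors be a positive semidefinite kernel
in $(a,b)$. Writing $a,b$ for $\ell(a),\ell(b)$, a Gaussian pair gives
$f(a)f(b)e^{(\lambda'-\lambda)ab/2}$, and a Bessel pair gives
\begin{multline}
I_{\frac{a+b}2}(K)\,I_{\frac{a-b}2}(K')=\int\frac{d\alpha\,d\beta}{4\pi^2}\,
e^{i(a\alpha-b\beta)}\\
\times e^{(K+K')\cos\alpha\cos\beta+(K-K')\sin\alpha\sin\beta}.
\end{multline}
Both are positive semidefinite for $\lambda'\ge\lambda$ and $K\ge K'$. For
Gaussian weights the argument also applies when $\chi$ ranges over a coset of
$\mathcal X$. Hence phase shifts on the bonds cannot increase a Villain
correlation \cite{MMP}.

Modulo $2\pi$, the difference $\theta_j-\theta_i$ is the linear form
$\sum(v_e+\pi m_e)$ along a path. Moreover,
\[
|m|=\int_{-\pi}^{\pi}\frac{d\alpha}{2\pi}\,
\frac{1-\cos m\alpha}{1-\cos\alpha}.
\]
Loosening therefore lowers $G$ and raises $x$. Raising $T$, raising $K$, and
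releasing a linear constraint are all loosenings, and in particular the limit
of large $\Lambda$ exists. Statement (C) follows at once. Sending $y$ and then
$K$ to infinity leaves only the condition $2v_e\equiv2\theta_j-2\theta_i$,
which defines a Villain model for $2\theta$ at $t=4T/\rho$.

We now prove (A) in four steps. The first step removes the long-range
interaction from the stripes. Since $\|\text{curl}\,v\|^2\le8\|v\|^2$,
\be
\|v\|^2\ge\tfrac12\pi^2\|Q\|^2 .
\label{curl}
\ee
We loosen the weight by applying this to half of the twist energy, with $Q$
expressed through $m$ and $k$. We loosen it again by releasing
Eq.~(\ref{Q}), so that $k$ becomes an independent variable. Next we expand the
remaining Villain weights, at $t=2T/\rho$, in integer bond currents $J_e$. We
Fourier transform the weight of $\sum_{e\in p}m_e$, sum over $m$, and reverse
the conjugate angle $\phi_p$ on the white plaquettes. This gives
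$G\ge Z_{ij}/Z_\emptyset$ with
\begin{multline}
Z=\sum_J e^{-t\|J\|^2/2}\int\prod_p d\phi_p\,F(\cos\phi_p)\\
\times\prod_e e^{K(-1)^{J_e}\cos(\phi_p-\phi_{p'})},
\label{Z}
\end{multline}
where $pp'$ is the link crossing $e$. The currents are conserved in
$Z_\emptyset$, and have a unit source at $i$ and a unit sink at $j$ in
$Z_{ij}$. The site weight is
\be
F(\cos\phi)=e^{2y\cos2\phi}\sum_n\zeta^{n^2}e^{in\phi},\quad
\zeta=e^{-\pi^2\rho/32T}.
\ee
By Jacobi's triple product, $F$ is positive and is a power series in
$\cos\phi$ with nonnegative coefficients. At low $T$, $F=1+O(\zeta+y)$.

The second step is a cluster expansion in the sense of Fortuin and Kasteleyn
\cite{Chayes}. Write $\cos\phi_p=s_pu_p$ and $\sin\phi_p=\bar s_p\bar u_p$, with
signs $s,\bar s$ and moduli $u,\bar u$. Given $J$ and $\phi$, a link with
$(-1)^{J_e}s_ps_{p'}=1$ is open in $\omega$ with probability
$1-e^{-2Ku_pu_{p'}}$. The links $\bar\omega$ are defined likewise from
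$\bar s,\bar u$. A plaquette with $s_p=1$ is \emph{marked} with probability
$1-F(-u_p)/F(u_p)$. After the signs are summed, $J$ enters only through its
Gaussian weight and a parity condition. The flux of $J$ must be even across
every open circuit of $\omega$ or $\bar\omega$, and across every $\omega$-path
that joins two marks. Hence
\be
Z_{ij}/Z_\emptyset=\mathsf E\,[N_{ij}/N_\emptyset],
\ee
where $N_{ij},N_\emptyset$ are the Gaussian sums over the allowed currents, and
$\mathsf E$ refers to the ensemble $Z_\emptyset$. Suppose that no open circuit
separates $i$ from $j$. Let $\mathcal K$ be any set of bonds not crossed by a
marked $\omega$-cluster. Then all currents supported on $\mathcal K$ are
allowed, and (vi) gives
\be
N_{ij}/N_\emptyset\ge G_{\mathcal K},
\label{GK}
\ee
the Villain correlation on the graph $\mathcal K$ at temperature $t$.

The third step shows that large and marked clusters are rare. A conserved $J$
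is the curl of an integer function $H_p$. The shift
$\phi_p\to\phi_p+\pi H_p$ turns Eq.~(\ref{Z}) into an XY ferromagnet with site
weights $F((-1)^{H_p}\cos\phi_p)$. For $F=1$ the density of $u$ is a product of
two ferromagnetic Ising partition functions. By Griffiths' inequalities it
satisfies the Fortuin-Kasteleyn-Ginibre (FKG) condition, and $\omega$
increases while $\bar\omega$ decreases with $u$ \cite{Chayes}.

Consider $\bar\omega$ first. Expand $\prod_pF$ in products $s_A$ of signs. The
coefficients are nonnegative and increase with $u$, and so do the Ising
averages $\langle s_A\rangle_u$. The Gaussian sums of $(-1)^{\sum_AH_p}$ are
nonnegative by Poisson summation. Thus $F$ multiplies the density of $u$ by an
increasing function and only reduces $\bar\omega$. For $F=1$, FKG and
$\langle\bar u_p\rangle=2/\pi$ give
$\Gamma/2=\langle\sin\phi_p\sin\phi_{p'}\rangle\ge
(2/\pi)^2\langle\bar s_p\bar s_{p'}\rangle$. Therefore
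\be
\mathsf P(p\leftrightarrow p'\text{ in }\bar\omega)\le
2e^{-|p-p'|_\infty/\xi}.
\label{bar}
\ee

For $\omega$ we need a conditional bound. Take the coarse lattice
$R\mathbb Z^2$, with $R$ even, in a large rectangle of the closed upper half
plane. To each coarse edge assign a \emph{diamond}, consisting of the bonds
whose midpoints lie in the square with that edge as a diagonal. Surround its
center by a box of half-side $3R$. Call the diamond \emph{good} if the interior
of the box contains no mark and no $\omega$-path leads from the diamond to the
boundary of the box.

Condition on $H$ and on all links, marks, moduli, and signs $s$ on or outside
that boundary. A mark has probability at most $CR^2(\zeta+y)$. When this is
small, setting $F=1$ in the box changes probabilities by at most a factor of
$2$. Mixed boundary signs amount to forbidding connections between opposite
signs. This is a decreasing event, so by FKG we may take all boundary signs
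positive. Raising the boundary moduli to $u=1$ strengthens the couplings of
$s$ and removes those of $\bar s$, and both changes increase $u$ and $\omega$.
We are left with $\phi=0$ on the boundary. There FKG bounds the probability
that $p$ is connected to the boundary by $(\pi/2)\langle\cos\phi_p\rangle$. By
(i) and (ii), the diamond is bad with conditional probability at most
\be
CR^3e^{-2R/\xi}+CR^2(\zeta+y).
\label{bad}
\ee
Let $\delta_0>0$ be a number, fixed below, that depends only on $\eta$. Take
$R$ to be a large multiple of $(2+\xi)^2$, and then take $c_\eta$ small. This
makes Eq.~(\ref{bad}) as small as we wish. By the theorem of Liggett,
Schonmann, and Stacey \cite{LSS}, the good diamonds then dominate a set in which
each diamond is present independently with probability $1-\delta_0$. This
remains true given any event decided outside all the boxes.

It remains to exclude separating circuits. Draw half lines downward from $i$
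and $j$. Let $\mathcal A$ be the event that no $\bar\omega$-path in the region
below depth $4R$ joins these lines at a depth greater than $L$ to the top of
that region. By Eq.~(\ref{bar}), $\mathsf P(\mathcal A)\ge1/2$ for some
$L\ge12R$ independent of $r$ and $\Lambda$. The event is decided outside all
the boxes. In addition we close all links of $\omega$ and $\bar\omega$ that
cross the half lines above depth $L$. Given $J$ and $\phi$, the links are
independent and closed with probability at least $e^{-2K}$. Closing them
preserves $\mathcal A$ and goodness, so this costs only a constant factor.

Now no $\bar\omega$-circuit surrounds $i$ or $j$. If good diamonds connect $i$
to $j$, a separating $\omega$-circuit would have to cross one of them. It would
then have diameter at most $6R$ and cross a half line above depth $L$, which
is impossible. Equation (\ref{GK}) thus yields
\be
G\ge\text{const}\times\overline{G_{\mathcal K}},
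\label{perc}
\ee
where the bar averages over the independent set $\mathcal K$ of diamonds. We
have assumed that $R$ divides $r$. Otherwise we join $j$ to the nearest coarse
site by fewer than $R$ bonds and close their links as well, which changes only
the constant.

The fourth step bounds $\overline{G_{\mathcal K}}$. The comparison of random
with annealed dilution used here follows the idea of Dario and Garban
\cite{DG}. By (vi) we may detach the diamonds from each other except at their
tips. Integrating out the interior of a diamond gives a weight
$\Psi(\alpha)=\sum_n\psi_ne^{in\alpha}$ for the angle between its tips, with
$\psi_0=1$. Spin waves contribute a factor $e^{-tn^2\mathcal R/2}$ to
$\psi_n$, where $\mathcal R\le C\ln R$ is the electrical resistance between
the tips. By Eq.~(\ref{curl}), the diamond contains a vortex with probability
at most $(\sum_ne^{-\pi^2n^2/4t})^{R^2}-1$. For any $\epsilon>0$, a small
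enough $c_\eta$ in Eq.~(\ref{TN}) therefore ensures
\be
(1-\epsilon)e^{-\epsilon n^2}\le\psi_n\le1 .
\ee
Fix $t_0$ so that (v) at temperature $2t_0$ has an exponent below $\eta$, and
put $\delta=\frac12\min V_{t_0}$. Define $\nu$ by the convolution equation
\be
V_{t_0}=\delta+\Psi*\nu .
\ee
As $\epsilon\to0$, the Fourier coefficients of $\nu$ converge in $\ell^1$ to
those of $V_{t_0}-\delta>0$. Hence $\nu\ge0$ for small $\epsilon$.

The Villain model at $t_0$ on the coarse lattice is thus a mixture. Each edge
is either absent or is a diamond with a random phase shift. Dropping the phase
shifts can only increase the correlation. Given the spins, the edges are absent
independently, each with probability at least
$\delta_0\equiv\delta/\max V_{t_0}$. Since $G_{\mathcal K}$ increases with
$\mathcal K$, it follows that $\overline{G_{\mathcal K}}$ is at least the coarse
Villain correlation at $t_0$. We let the rectangle grow to the half plane.
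Imposing mirror symmetry on the twists folds the full plane at $2t_0$ onto a
half plane at temperature $t_0$ or higher. The half-plane correlation therefore
obeys the bound (v) at $2t_0$. Together with Eq.~(\ref{perc}) this proves (A).

We turn to (B), where by monotonicity we may take $K=K_c$. Imposing $v=0$
bounds $G$ from above. Equation (\ref{Q}) still allows two stripes to end on a
neutral vortex, and we show that this destroys the order. Dualizing as before
gives $G\le\tilde Z/Z$. Here $Z$ belongs to the XY model with site weights
$e^{g\cos2\phi}$ at $g=2y$, and in $\tilde Z$ the couplings across the segment
from $i$ to $j$ are reversed. Put $X=\cos\phi$ and $Y=\sin\phi$. At fixed moduli
the ferromagnet has the largest partition function, so restoring the couplings
of $Y$ increases $\tilde Z$. Hence $G\le D(2y)$, where $D(g)\le1$ is the ratio
with only the couplings of $X$ reversed. With a prime for an independent copy
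of the reversed system,
\be
-\partial_g\ln D=2\sum_p\Delta_p,\qquad
\Delta_p=\langle X_p^2-X_p'^2\rangle .
\label{dD}
\ee

Following Ref.~\cite{KPV}, put $X^\pm=X\pm X'$ and $Y^\pm=Y'\pm Y$. The
exponent on a link is $K/2$ times $X^+X^++X^-X^-+Y^+Y^++Y^-Y^-$. On reversed
links the first two terms become $X^+X^-+X^-X^+$. Expand all these
exponentials. By symmetry, a site integral vanishes unless its four exponents
have the same parity. In that case its integrand is nonnegative, because
$X^+X^-=Y^+Y^-$. All terms are thus nonnegative, and
$\Delta_p=\langle X_p^+X_p^-\rangle\ge0$.

Consider a link $pp'$, which we can make unreversed by flipping $X_p'$. For any
plaquette $o$, put $M_p=\langle X_oX_p\rangle$ and
$M_p'=\langle X_o'X_p'\rangle$. The factor $X_oX_o'$ is bounded by $1$ and does
not affect the parity rule. Comparing term by term gives
\be
|M_pM'_{p'}-M_{p'}M'_p|\le\tfrac12
\langle X_p^+X_{p'}^-+X_p^-X_{p'}^+\rangle ,
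\label{LP}
\ee
an inequality of the kind used by Lebowitz and Pfister \cite{LP}.

To relate the right side to $\Delta$ we make a local modification, in the
spirit of Ref.~\cite{AG}. Take a term of $\langle X_p^+X_{p'}^-\rangle$ with
total degree $d$ at $p$. Adding one factor $X_p^-X_{p'}^-$ on the link maps it
injectively to a term of $\langle X_p^+X_p^-\rangle$. The coefficient changes by
a factor of at least $K/2(d+1)$, and the integral at $p$ gains a factor
$(X_p^-)^2$. In the angles $(\phi\pm\phi')/2$ the site integral is a product of
two beta integrals, up to the bounded weight of the anisotropy. Since
$|X^-|$ is twice the modulus of the product of their sines, the gain is at
least $c/(d+2)^2$. Terms with $d>\lambda$ add up to at most $Ce^{-\lambda}$,
because multiplying the four couplings at $p$ by Euler's number changes the
weight by a bounded factor. For $\lambda\ge1$ we conclude that
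\be
\langle X_p^+X_{p'}^-\rangle\le C\lambda^3\Delta_p+Ce^{-\lambda}.
\label{AG}
\ee

There are $r$ disjoint square loops of plaquettes that surround $i$ but not
$j$. Choose $o$ on one of them. Follow $M_p'/M_p$ around the loop, changing its
sign at the reversed link. It starts from
$\langle X_o'^2\rangle/\langle X_o^2\rangle\ge c$ and returns to the opposite
value. The left sides of Eq.~(\ref{LP}) therefore add up to at least
$2c\min M_p^2$ along the loop. Ginibre's inequality gives $M_p\ge\Gamma/2$ in the
limit of large $\Lambda$, so $M_p\ge r^{-1/4-o(1)}$ by (i) and (iv). Taking
$\lambda=3\ln r$ in Eq.~(\ref{AG}) and summing over the loops, we find
$\sum_p\Delta_p\ge r^{1/2-o(1)}$, uniformly for $0\le g\le2$. Integration of
Eq.~(\ref{dD}) gives $G(r)\le\exp(-y\,r^{1/2-o(1)})$, which proves (B).

Finally we convert from fugacity to doping. Imposing $v=k=0$ shows that the
doping is at least $x_0(K)$ at every temperature. As a supremum of continuous
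increasing functions, $x_0$ is left continuous. A doping of at most $x<x_c$
thus forces $K\le K_1$ for some $K_1<K_c$ that depends only on $x$, and (A)
applies.

For $x>x_c$ it suffices to show that the doping at $K_c$ tends to $x_c$ as
$T\to0$. We loosen the model of Eq.~(\ref{Z}) further by removing the Gaussian
weight of $v$. Only $J=0$ remains, which is an XY model with site weight $F$.
In it $\langle|m_e|\rangle$ is the mean of the continuous function
$e^{-K\cos\alpha}\sum_m|m|I_m(K)e^{im\alpha}$ of the angle difference $\alpha$
across $e$. Averaging over translations shows that its infinite-volume value is
attained in a translation-invariant Gibbs state. As $T\to0$ we have $F\to1$
uniformly, so by (iii) this value tends to $x_c/2$. This proves (D).

The resulting phase diagram is the following. Define $T_N$ as the supremum of
the temperatures at which $\sum_rG(r)$ diverges. It is positive for $K<K_c$ and
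zero for $K\ge K_c$. With the BKT law $\ln\xi\propto(K_c-K)^{-1/2}$, proved in
Ref.~\cite{ess}, Eq.~(\ref{TN}) gives near the endpoint
\be
T_N\ge c\,\min(\rho,\Ec)\sqrt{K_c-K}.
\ee
Unbinding of the vortices would also destroy the correlation of $2\theta$. By
(C) and (v), that correlation stays algebraic below a temperature of order
$\rho$ at every doping. The phase beyond $x_c$ is therefore a spin nematic.

Equation (\ref{xc}) contains no adjustable core size. A simple bound follows by
constraining $h$ to vanish on one sublattice, which makes the other heights
independent with weights $I_h(K_c)^4$. With $z=I_1(K_c)/I_0(K_c)$,
\be
x_c\ge\frac{4z^4}{1+2z^4}.
\ee
The rigorous bound $K_c\ge\ln(1+\sqrt2)$ \cite{AS} gives $x_c>0.09$, and the
Monte Carlo value $K_c\approx1.12$ \cite{Has} gives $x_c\gtrsim0.2$. This is far
above the measured value of about $0.02$, which Ref.~\cite{TB} reproduced with a
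core size of two lattice constants.

The results are exact for the model (\ref{W}), whose assumptions should be kept
in mind. It has ideal-gas weights and allows several holes on one oxygen. As in
Ref.~\cite{TB}, the holes are mobile and their electrostatic repulsion is left
out. That repulsion, or another short-distance form of the vortex interaction,
would lift the degeneracy of the stripes and is not covered by our proof. We
have not proved an upper bound on $T_N$ matching Eq.~(\ref{TN}). Statement (B)
uses the recent preprint result (iv), although any exponent below $1/2$ would
give a stretched exponential decay.

In conclusion, a gas of charged and neutral vortices on the copper-oxygen
lattice does have a critical doping that is free of energy scales, as Timm and
Bennemann predicted. It is given exactly by the roughening point of the stripes
that the vortices form, and the N\'eel temperature is positive at every smaller
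doping. Its size shows that mobile vortex-dressed holes alone do not account,
in this model, for the fragility of N\'eel order in the cuprates. Pinning and
the repulsion between holes are the natural effects to add.

\end{document}
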